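# A short proof of the García-Sánchez–Leamer theorems on the Huneke–Wiegand conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Sánchez and Leamer proved the Huneke–Wiegand conjecture for monomial ideals over free numerical semigroup rings, and for two-generated monomial ideals over complete intersection numerical semigroup rings. We give short proofs of both results and of the more general gluing theorems behind them. The first follows from the connectedness of one graph. For the second, a reflection of an Apéry set replaces the original case analysis by a single minimality argument.

## 1. Introduction

Fix a field $k$ and let $\mathbb N=\{0,1,2,\dots\}$. A *numerical semigroup* is a submonoid $\Gamma\subseteq\mathbb N$ with finite complement. It is *symmetric* if there is an integer $F$ such that, for every $n\in\mathbb Z$, exactly one of $n$ and $F-n$ lies in $\Gamma$. Then $F$ is the Frobenius number of $\Gamma$. For example, $\mathbb N$ is symmetric with $F=-1$.

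For $S\subseteq\mathbb Z$, let $k[S]$ be the span of $\{t^n:n\in S\}$ in $k[t,t^{-1}]$, and put $R=k[\Gamma]$. An *ideal* of $\Gamma$ is a set $A=X+\Gamma$ with $X\subset\mathbb Z$ finite and nonempty. It is *principal* if one can take $|X|=1$, and *two-generated* if one can take $|X|\le2$. The modules $k[A]$ are the fractional monomial ideals of $R$, and
$$\operatorname{Hom}_R(k[A],R)\cong k[A^*],\qquad\text{where } A^*=\{n\in\mathbb Z:n+A\subseteq\Gamma\}.$$

Call $A$ *rigid* if $k[A]\otimes_Rk[A^*]$ is torsion-free. Translates of a rigid ideal are rigid. We say that $\Gamma$ satisfies

- $\mathrm{HW}$ if every rigid ideal is principal;
- $\mathrm{HW}_2$ if every two-generated rigid ideal is principal.

A *gluing* of numerical semigroups $\Gamma_1,\Gamma_2$ is a semigroup $a\Gamma_1+b\Gamma_2$, where $a\in\Gamma_2$ and $b\in\Gamma_1$ are coprime positive integers. The *free* numerical semigroups are those obtained from $\mathbb N$ by repeatedly gluing with $\mathbb N$.

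**Theorem.** *Let $\Gamma=a\Gamma_1+b\Gamma_2$ be a gluing of symmetric numerical semigroups.*

*(a) If $\Gamma_2=\mathbb N$, then $\Gamma$ satisfies $\mathrm{HW}$ if and only if $\Gamma_1$ does.*

*(b) If $\Gamma_1$ and $\Gamma_2$ satisfy $\mathrm{HW}_2$, then so does $\Gamma$.*

**Corollary.** *Let $I$ be a non-principal monomial ideal of a numerical semigroup ring $R=k[\Gamma]$. Then $I\otimes_R\operatorname{Hom}_R(I,R)$ has nonzero torsion if $\Gamma$ is free, or if $R$ is a complete intersection and $I$ is two-generated.*

### Previous work

These statements are due to García-Sánchez and Leamer [3, Theorems 13 and 21, Corollaries 14 and 22].

Huneke and Wiegand [5] conjectured that $M\otimes_R\operatorname{Hom}_R(M,R)$ has torsion for every finitely generated, torsion-free, nonfree module $M$ over a one-dimensional Gorenstein local domain $R$. They proved this for hypersurfaces. Huneke, Iyengar and Wiegand [4] proved it for ideals in several cases, including complete intersections of multiplicity at most $10$ and smoothable ideals in complete intersections. Roy [9] treated graded modules over complete intersection numerical semigroup rings under a hypothesis on their Auslander–Reiten sequences.

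The general conjecture was disproved in 2026 by Pham [7] and by Christensen, Gerko and Iyengar [1]. Pham's example is a two-generated monomial ideal, so symmetry alone does not imply $\mathrm{HW}_2$.

The only earlier proof of the Theorem or the Corollary that I know is the one in [3]. I have not been able to consult the very recent preprint [10] on two-generated ideals.

### What is new

The contribution is a simpler proof.

The difficult step of [3] is Proposition 20, which corresponds to Proposition 4 below. Its proof there uses a separate factorization lemma and constructs different arithmetic progressions in different cases. There are four initial cases, and the remaining ones are subdivided using an auxiliary integer. We show that one integer $z$ and its mirror image $\omega-z$ suffice. The symmetry of $\Gamma$ forces one of them to be the middle term of a progression in $\Gamma$, and the same short argument applies to either.

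In addition, part (a) is read off from one connected graph, and ordinary flat base change replaces the nine-part calculus of extended ideals in [3, Lemma 8].

Several ingredients are borrowed. Lemma 1 is a form of Leamer's torsion criteria [6], and Lemma 2 is standard (see [8]). The test degrees $F+b$ and $F+ab$ and the use of a minimal pair in an Apéry set come from [3], where our $z$ also occurs in the last case of the proof.

All these ingredients are proved below. The Theorem uses only basic commutative algebra. As in [3], the Corollary also uses Delorme's structure theorem.

## 2. A test for rigidity

For an ideal $A$ of $\Gamma$ and $z\in\mathbb Z$, let
$$D_z=\{x\in A: z-x\in A^*\}.$$
Make $D_z$ a graph by joining $x<x'$ whenever $x'-x\in\Gamma$.

**Lemma 1.** *(i) If $A$ is rigid, then every nonempty $D_z$ is connected.*

*(ii) Suppose that $s\ne0$, that $\{0,s\}+\Gamma$ is rigid, and that $z-s,\ z,\ z+s\in\Gamma$. Then*
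$$z=u+v\qquad\text{with}\qquad u,\ u+s,\ v,\ v-s\in\Gamma .$$

*Proof.* (i) The degree $z$ part of $k[A]\otimes_kk[A^*]$ has basis $e_x=t^x\otimes t^{z-x}$, for $x\in D_z$. Passing to $\otimes_R$ imposes exactly the relations $e_x=e_{x'}$ for adjacent $x,x'$. So $e_x-e_{x'}$ remains nonzero if $x$ and $x'$ lie in different components. But this element is torsion, because $t^Ne_x=t^Ne_{x'}$ as soon as $N$ and $N+x-x'$ lie in $\Gamma$.

(ii) For $A=\Gamma\cup(s+\Gamma)$ we have $A^*=\{n:n,\ n+s\in\Gamma\}$, so $0,s\in D_z$. A path from $0$ to $s$ contains an edge with one end in $\Gamma$ and the other in $s+\Gamma$. The larger end $v$ of this edge lies in both sets, and $u=z-v$ lies in $A^*$. ∎

## 3. Coordinates on a gluing

For $0\ne g\in\Gamma$, the *Apéry set* $\operatorname{Ap}(\Gamma,g)=\{n\in\Gamma:n-g\notin\Gamma\}$ consists of the least element of $\Gamma$ in each class modulo $g$. If $\Gamma$ is symmetric, the reflection $n\mapsto F+g-n$ exchanges the two conditions defining this set, and so maps the set to itself.

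Throughout Sections 3–5, $\Gamma=a\Gamma_1+b\Gamma_2$ is a gluing of symmetric semigroups with Frobenius numbers $F_1,F_2$. Put
$$W_1=\operatorname{Ap}(\Gamma_1,b),\qquad W_2=\operatorname{Ap}(\Gamma_2,a),\qquad W=\operatorname{Ap}(\Gamma,ab),$$
$$\omega_1=F_1+b,\qquad \omega_2=F_2+a,\qquad \omega=a\omega_1+b\omega_2 .$$
Thus $\omega_i-W_i=W_i$.

**Lemma 2.** *(i) Every integer is uniquely of the form $ax+by$ with $x\in\mathbb Z$ and $y\in W_2$. It lies in $\Gamma$ if and only if $x\in\Gamma_1$.*

*(ii) $W=aW_1+bW_2$, and each $n\in W$ has only one expression $n=an_1+bn_2$ with $n_1\in\Gamma_1$ and $n_2\in\Gamma_2$.*

*(iii) $\Gamma$ is symmetric, with $F=\omega-ab$.*

*Proof.* (i) The first assertion holds because $bW_2$ is a complete residue system modulo $a$. If $ax+by=ax'+by'$ with $x'\in\Gamma_1$ and $y'\in\Gamma_2$, then $y'=y+ja$ for some $j\ge0$, so $x=x'+jb\in\Gamma_1$. The converse is clear.

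(ii) By (i), $ax+by\in W$ if and only if $x\in W_1$. In that case $x=x'+jb$ forces $j=0$, which gives uniqueness.

(iii) We have $\omega-ab-(ax+by)=a(F_1-x)+b(\omega_2-y)$, and $\omega_2-y\in W_2$. Now apply (i) and the symmetry of $\Gamma_1$. ∎

We call $n_1\in W_1$ and $n_2\in W_2$ the *coordinates* of $n\in W$. By the definition of $W$ and the uniqueness in (ii),
$$u,v\in\Gamma,\quad u+v\in W\quad\Longrightarrow\quad u,v\in W\ \text{ and }\ (u+v)_i=u_i+v_i. \tag{1}$$
By (iii), $\omega\in W$ and
$$n\in\Gamma\quad\text{or}\quad\omega-n\in\Gamma\qquad\text{for every }n\in\mathbb Z. \tag{2}$$

**Lemma 3.** *Let $X\subset\mathbb Z$ be finite and nonempty. The ideal $aX+\Gamma$ of $\Gamma$ is rigid if and only if the ideal $X+\Gamma_1$ of $\Gamma_1$ is rigid. The same holds with "principal" in place of "rigid".*

*Proof.* By Lemma 2(i), $R$ is free of rank $a$ over $R_1=k[a\Gamma_1]\cong k[\Gamma_1]$. Let $J=k[aX+a\Gamma_1]$ and $I=JR=k[aX+\Gamma]$. Flat base change gives
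$$I\otimes_R\operatorname{Hom}_R(I,R)\ \cong\ \bigl(J\otimes_{R_1}\operatorname{Hom}_{R_1}(J,R_1)\bigr)\otimes_{R_1}R .$$
As an $R_1$-module, this is a direct sum of $a$ copies of $J\otimes_{R_1}\operatorname{Hom}_{R_1}(J,R_1)$. Torsion over $R$ and over $R_1$ agree, since $R$ is a domain integral over $R_1$. This proves the first assertion.

The two ideals are principal exactly when $a(X-\min X)\subseteq\Gamma$ and $X-\min X\subseteq\Gamma_1$, respectively. These conditions are equivalent by Lemma 2(i). ∎

## 4. Proof of part (a)

Let $\Gamma=a\Gamma_1+b\mathbb N$. By Lemma 3, it suffices to show that every rigid ideal $A$ of $\Gamma$ is a translate of an ideal of the form $aX+\Gamma$.

By symmetry, $n\in A^*$ if and only if $F-n-x\notin\Gamma$ for all $x\in A$, that is, if and only if $F-n\notin A$. Hence
$$D_{F+b}=\{x\in A:x-b\notin A\}.$$
Since $b\in\Gamma$, this set consists of the least element of $A$ in each class modulo $b$, and it generates $A$.

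If $x<x'$ are adjacent in $D_{F+b}$, then $x'-x\in\Gamma\setminus(b+\Gamma)\subseteq a\Gamma_1$. The graph is connected by Lemma 1(i), so all these generators of $A$ are congruent modulo $a$. ∎

## 5. Proof of part (b)

**Proposition 4.** *If $\{0,s\}+\Gamma$ is rigid and not principal, then $a$ or $b$ divides $s$.*

*Proof.* **A minimal pair.** Since $\pm s\notin\Gamma$, (2) gives $\omega\pm s\in\Gamma$. By Lemma 1(ii), $\omega=u+v=(u+s)+(v-s)$ with all four summands in $\Gamma$. By (1), $u$ and $u+s$ lie in $W$.

We may therefore choose $w,w'\in W$ with $w'-w=s$ and with $w+w'$ as small as possible. In coordinates,
$$s=ap+bq,\qquad\text{where } p=w_1'-w_1,\quad q=w_2'-w_2 .$$
Define
$$z=aw_1+b(\omega_2-w_2'),\qquad\text{so that}\qquad z+s=aw_1'+b(\omega_2-w_2).$$
Both numbers lie in $W$ by Lemma 2(ii), and their first coordinates are $w_1$ and $w_1'$.

**Using minimality.** We claim that
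$$z-s\in\Gamma\quad\Longrightarrow\quad -p\in\Gamma_1. \tag{3}$$
Suppose that $z-s\in\Gamma$, and write $z=u+v$ as in Lemma 1(ii). Apply (1) to the three sums
$$z=u+v,\qquad z+s=(u+s)+v,\qquad z=(u+s)+(v-s).$$
All the summands lie in $W$, and
$$w_1=u_1+v_1,\qquad w_1'=(u+s)_1+v_1,\qquad w_1=(u+s)_1+(v-s)_1 .$$
The first two equations show that $w-av_1$ and $w'-av_1$ lie in $aW_1+bW_2=W$. Their difference is again $s$, so minimality forces $v_1=0$. The last two equations now give $-p=(v-s)_1\in\Gamma_1$, proving (3).

**Reflection.** Our hypotheses, including the minimality of $w+w'$, are preserved by each of two exchanges:

- exchanging $(a,\Gamma_1)$ with $(b,\Gamma_2)$;
- exchanging $w$ with $w'$ and replacing $s$ by $-s$, which only translates the ideal.

Making both exchanges turns $z$ into $bw_2'+a(\omega_1-w_1)=\omega-z$, and turns (3) into
$$\omega-(z-s)\in\Gamma\quad\Longrightarrow\quad q\in\Gamma_2. \tag{4}$$
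By (2), the hypothesis of (3) or that of (4) holds. Therefore
$$-p\in\Gamma_1\quad\text{or}\quad q\in\Gamma_2 .$$
Applying the second exchange alone to this conclusion gives
$$p\in\Gamma_1\quad\text{or}\quad -q\in\Gamma_2 .$$
Together, these imply that $p=0$, or $q=0$, or $s\in\Gamma$, or $-s\in\Gamma$. The last two are excluded, so $s=bq$ or $s=ap$. ∎

To prove (b), suppose that $\Gamma$ has a rigid, non-principal, two-generated ideal. After translation it is $\{0,s\}+\Gamma$. By Proposition 4 we may assume, exchanging the factors if necessary, that $a$ divides $s$. By Lemma 3, $\{0,s/a\}+\Gamma_1$ is rigid and not principal. This contradicts $\mathrm{HW}_2$ for $\Gamma_1$. ∎

## 6. Proof of the Corollary

The semigroup $\mathbb N$ is symmetric, and all its ideals are principal. Gluing preserves symmetry by Lemma 2(iii). Part (a) and induction therefore show that free numerical semigroups satisfy $\mathrm{HW}$.

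Delorme's theorem ([2]; see also [8, Theorem 9.10]) states the following. If $\Gamma\neq\mathbb N$ and $k[\Gamma]$ is a complete intersection, then $\Gamma$ is a gluing of two numerical semigroups with fewer minimal generators whose rings are complete intersections. By Lemma 2(iii), part (b) and induction, every such $\Gamma$ is symmetric and satisfies $\mathrm{HW}_2$. ∎
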